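# A rigorous continuum limit for the intention field under weakly cohesive social interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kinetic opinion model of Degond, Liu, Merino-Aceituno and Tardiveau. These authors formally derived diffusion equations for the mean opinion, assuming that solutions converge and that all equilibria are Gaussian. Firstly, we show that the collision operator has a Landau form. It follows that all equilibria are indeed Gaussian and that the symmetric model satisfies an H-theorem. Secondly, we prove the continuum limit on the torus for well-prepared data, with the optimal rate $\varepsilon^2$. The result covers both interaction rates, every space dimension, all subcritical noise levels, and smooth macroscopic data of any size. Finally, we show that convergence is uniform for all times in the symmetric case, and we find the first correction to the local spread of opinions in the non-symmetric case.

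**Key words:** opinion formation; continuum limit; relative entropy; Landau form; non-symmetric rate.

**AMS Subject classification:** 35Q84, 35Q91, 82C40, 91D30.

## 1. Introduction

This article justifies the macroscopic description of a model of opinion formation. The model goes back to Bouchaud, Borghesi and Jensen [1], who used a Chapman–Enskog argument to predict that the local mean opinion, or *intention field*, diffuses in space. Degond, Liu, Merino-Aceituno and Tardiveau [3] derived a Fokker–Planck version of it and added a non-symmetric interaction rate modelled on [11]. Their main theorem identifies the limiting diffusion equation for each rate. It is a formal result: it presupposes that the solutions converge as strongly as the computation requires, and that there are no equilibria besides Gaussians. We prove the limit without either hypothesis.

Rigorous results exist for neighbouring models. Well-posedness for a noisy bounded-confidence equation is shown in [2]. A macroscopic limit in which opinions concentrate on Dirac masses is obtained in [12]. For alignment models, hydrodynamic limits are proved by relative entropy in [8, 13], and by an expansion based on generalized collision invariants in [7]. We know of no earlier proof of the limit in [3], for either rate.

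The specific difficulty comes from agents with extreme opinions. With the symmetric rate they hardly interact, so the diffusion in the opinion variable degenerates at a Gaussian rate. With the non-symmetric rate the drift is a quotient with a Gaussian-small denominator, and a tiny mass can change it completely. In both cases we need estimates that are pointwise in space, together with a separate probabilistic bound on the tails.

We borrow two tools: the relative entropy method [14], and the collision invariant of the linearized non-symmetric operator found in [3]. The entropy dissipation that we obtain resembles that of the fuzzy Landau equation [4].

Section 2 discusses the results. Section 3 treats the space homogeneous operator. The main result, Theorem 4.4, is stated and proved in Section 4.

## 2. Discussion of the main results

### 2.1. Framework

Let $f(\alpha,\phi,t)$ be the density of agents with position $\alpha\in\mathbb T^n$ and opinion $\phi\in\mathbb R$. On the diffusive time scale, the model of [3] is
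$$
\varepsilon^2\partial_tf=\gamma\,\partial_\phi\Big\{\frac\kappa2\,\partial_\phi\Big(\frac{uf}{\mathrm H(u)}\Big)-\zeta^2\frac{f\,\partial_\phi u}{\mathrm H(u)}\Big\},\qquad u=(F_\varepsilon G_\zeta)*_{\alpha,\phi}f. \tag{2.1}
$$
Here $G_\zeta(\phi)=e^{-\phi^2/2\zeta^2}$ and $F_\varepsilon=\varepsilon^{-n}F(\cdot/\varepsilon)$. The *symmetric case* is $\mathrm H(u)=1$ and the *non-symmetric case* is $\mathrm H(u)=u$. We take $F$ to be a continuous radial probability density supported in the unit ball, with $F(0)>0$, and we set $D=\frac1{2n}\int|\xi|^2F\,d\xi$. In [3] the convolution with $F_\varepsilon$ is replaced by its Taylor expansion before the limit is taken. We work with (2.1) itself.

The spatial density $\rho=\int f\,d\phi$ does not depend on time. The prediction of [3] is that $f/\rho$ approaches a Gaussian whose variance is, respectively,
$$
\sigma_s^2=\frac{\kappa\zeta^2}{2(\zeta^2-\kappa)},\qquad \sigma_a^2=\frac{\kappa\zeta^2}{2\zeta^2-\kappa},
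$$
and whose mean $m$ solves, respectively,
$$
\rho\,\partial_tm=C_s\nabla\cdot(\rho^2\nabla m),\qquad C_s=\frac{\gamma D\zeta^3}{(2\sigma_s^2+\zeta^2)^{3/2}}, \tag{2.2}
$$
$$
\rho^2\partial_tm=C_a\nabla\cdot(\rho^2\nabla m),\qquad C_a=\frac{\gamma D\zeta^2}{\sigma_a^2+\zeta^2}. \tag{2.3}
$$

### 2.2. Equilibria and entropy

Proposition 3.1 shows that these Gaussians are the only integrable equilibria. In particular there is no nonzero equilibrium when $\kappa\ge\zeta^2$ in the symmetric case, or when $\kappa\ge2\zeta^2$ in the non-symmetric case. Below the threshold, the symmetric model dissipates a relative entropy for every $\varepsilon$. All of its space homogeneous solutions of finite entropy then converge to a Gaussian (Corollary 4.2).

### 2.3. Accuracy of the continuum description

Theorem 4.4 shows that (2.2) and (2.3) describe (2.1) with an error of order exactly $\varepsilon^2$. In the non-symmetric case the solution is, after an initial layer, within $O(\varepsilon^3)$ of a Gaussian of variance
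$$
\sigma_a^2\big(1+2D\varepsilon^2|\nabla m|^2/\zeta^2\big).
$$
Local disagreement is thus greatest where the intention field is steepest.

## 3. Space homogeneous model and equilibria

### 3.1. Landau form: symmetric and non-symmetric cases

By rescaling $\phi$ and $t$ we assume $\zeta=\gamma=1$, and we write $G=G_1$. A prime denotes a derivative in the opinion variable. Set $\theta=\kappa/2$ and
$$
c=1-2\theta\quad\text{(symmetric case)},\qquad c=1-\theta\quad\text{(non-symmetric case)}.
$$
The subcritical range is $c>0$. In that range $\sigma^2=\theta/c$, $C_s=Dc^{3/2}$ and $C_a=Dc$.

With $u=G*f$ and $\nu=1+c/\theta$, the homogeneous collision operator is, in both cases,
$$
Q(f)=\theta\,\partial_\phi\Big\{\frac{uf'-\nu fu'}{\mathrm H(u)}\Big\}.
$$
Let $w_f=f'/f+(\nu-1)\phi$. Since $G*f'=u'$ and $(\phi G)*f=-u'$, we have
$$
uf'-\nu fu'=\int G(\phi-\psi)f(\phi)f(\psi)\big(w_f(\phi)-w_f(\psi)\big)\,d\psi. \tag{3.1}
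$$
This is the Landau form. We also record that, if $f$ has mass one, two applications of Jensen's inequality give
$$
(u'/u)^2\le2\log(1/u)\le\int(\phi-\psi)^2f(\psi)\,d\psi. \tag{3.2}
$$
Since $u\ge e^{-\phi^2}\int e^{-\psi^2}f$, the first inequality shows that $u'/u$ grows at most linearly.

### 3.2. Equilibria and phase transition

**Proposition 3.1.** *Let $f\in L^1(\mathbb R)$ be non-negative and nonzero. Then $Q(f)=0$ in the sense of distributions if and only if $c>0$ and $f$ is a multiple of a Gaussian of variance $\theta/c$.*

*Proof.* For such Gaussians $w_f$ is constant, so $Q(f)=0$ by (3.1).

Conversely, let $Q(f)=0$. As $u$ is smooth and positive, $f$ is smooth and
$$
(fu^{-\nu})'=k\,\mathrm H(u)u^{-\nu-1}=k\,u^{-1/\theta}
$$
for a constant $k$. The function $u$ is bounded and $fu^{-\nu}\ge0$ on all of $\mathbb R$, so $k=0$. Hence $f=Cu^\nu>0$ and (3.1) vanishes identically.

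Since $u|f'|=|\nu|f|u'|\in L^1$, the integrand of (3.1) is integrable on $\mathbb R^2$. Multiply (3.1) by $\arctan w_f(\phi)$, integrate and symmetrize:
$$
\iint G(\phi-\psi)f(\phi)f(\psi)\big(w_f(\phi)-w_f(\psi)\big)\big(\arctan w_f(\phi)-\arctan w_f(\psi)\big)=0.
$$
Thus $w_f$ is constant, that is, $(\log f)''=-c/\theta$. Integrability forces $c>0$. ∎

**Remark 3.1.** The relation $f=C(G*f)^\nu$ is the Euler–Lagrange equation for a norm of a Gaussian kernel. That maximizers of such norms are Gaussian is due to Lieb [10]. Here all non-negative critical points are needed. For the Boltzmann version of the symmetric model, a variance argument for non-existence above the threshold was proposed in [1].

## 4. Space inhomogeneous model and continuum limit

### 4.1. The kinetic model and its entropy

From now on $c>0$. We fix smooth functions $\rho>0$ and $m^{\rm in}$ on $\mathbb T^n$, with $\int\rho=1$. Let $m$ be the smooth solution of (2.2) or (2.3) with datum $m^{\rm in}$. Let $M$ be the centred Gaussian density of variance $\sigma^2$, and set
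$$
U=G*M=(1+\sigma^2)^{-1/2}e^{-x^2/2(1+\sigma^2)},\qquad r=\frac{\sigma^2}{1+\sigma^2}<1.
$$
Then $U$ is a multiple of $M^r$, so that $\int M/U<\infty$.

We write $f=\rho_\alpha p_\alpha(\phi,t)$, $x=\phi-m_\alpha(t)$, $M_\alpha=M(x)$ and $d=m_\beta-m_\alpha$. For a quantity $X$ depending on $\beta$, put
$$
\langle X\rangle=\int F_\varepsilon(\alpha-\beta)\rho_\beta X\,d\beta,\qquad\bar\rho=\langle1\rangle,\qquad\mathcal PX=\langle X\rangle/\bar\rho.
$$
Thus $u=\langle G*p_\beta\rangle$. Taylor's formula gives
$$
\mathcal Pd=\varepsilon^2D\rho^{-2}\nabla\cdot(\rho^2\nabla m)+O(\varepsilon^4),\qquad\mathcal Pd^2=2\varepsilon^2D|\nabla m|^2+O(\varepsilon^4),\qquad\mathcal Pd^3=O(\varepsilon^4). \tag{4.1}
$$

A *solution* of (2.1) is a measurable family $p_\alpha(t)$ such that, for each $\alpha$, $p_\alpha(t)$ is the law of the solution of
$$
d\Phi_t=\varepsilon^{-2}\frac{u'}{\mathrm H(u)}(\alpha,\Phi_t,t)\,dt+\varepsilon^{-1}\Big(\frac{2\theta u}{\mathrm H(u)}\Big)^{1/2}(\alpha,\Phi_t,t)\,dB_t. \tag{4.2}
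$$
The function $u$ is positive, and it is jointly continuous together with its $\phi$-derivatives. The coefficients of (4.2) are therefore locally Lipschitz in $\phi$. They grow at most linearly, by (3.2).

Global solutions exist when $\sup_\alpha\int\phi^2p^{\rm in}_\alpha<\infty$. To see this, consider the curves of measures on $\mathbb T^n\times\mathbb R$, indexed by $t\in[0,T]$, that have marginal $\rho$, satisfy $\int(1+\phi^2)p_\alpha(t)\le C_0e^{C_1t}$, and are $\frac12$-Hölder with constant $C_2$ for the Wasserstein distance $W_1$. They form a convex compact set. For suitable $C_i$, Itô's formula and (3.2) show that solving (4.2) with frozen $u$ maps this set into itself. The map is continuous, since weak convergence of $f$ implies locally uniform convergence of the coefficients and their $\phi$-derivatives. Schauder's theorem then applies. Our estimates hold for every solution, so uniqueness is not needed.

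Set $g_\alpha=p_\alpha-M_\alpha$ and $\|g\|=\int(1+|\phi|)|g|\,d\phi$, and define
$$
j_\alpha=xp_\alpha+\sigma^2p_\alpha'=xg_\alpha+\sigma^2g_\alpha',\qquad H_\alpha=\sigma^2\!\int p_\alpha\log\frac{p_\alpha}{M_\alpha},\qquad I_\alpha=\int u\,\frac{j_\alpha^2}{p_\alpha}.
$$
We regard $j_\alpha$ as the functional $j_\alpha(\chi)=\int g_\alpha(x\chi-\sigma^2\chi')$ on $C^1_b(\mathbb R)$. Its norm is $O(\|g_\alpha\|)$. With the notation $(a|b)=\iint G(\phi-\psi)a(\phi)b(\psi)$, it follows that
$$
|(j_\alpha|j_\beta)|+|(j_\alpha|g_\beta)|\le C\|g_\alpha\|\,\|g_\beta\|. \tag{4.3}
$$

**Lemma 4.1** (Local entropy inequality). *In the symmetric case, let $y_\alpha=\int xp_\alpha$. Then*
$$
\varepsilon^2H_\alpha(t)+c\int_0^t\big(I_\alpha-\langle(j_\alpha|j_\beta)\rangle\big)\le\varepsilon^2H_\alpha(0)+\int_0^t\big(c\langle d\,(j_\alpha|p_\beta)\rangle-\varepsilon^2y_\alpha\partial_tm_\alpha\big).
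$$
*This remains true if $m$ is replaced by any smooth function.*

*Proof.* With $u_\beta=G*p_\beta$ we have $G*j_\beta=(\phi-m_\beta)u_\beta+(1+\sigma^2)u_\beta'$. Since $c\sigma^2=\theta$ and $c(1+\sigma^2)=1-\theta$, equation (2.1) becomes
$$
\varepsilon^2\partial_tp_\alpha=c\,\partial_\phi\big\langle u_\beta j_\alpha-p_\alpha\,G*j_\beta-d\,u_\beta p_\alpha\big\rangle. \tag{4.4}
$$
We multiply by $\sigma^2\log(p_\alpha/M_\alpha)$, whose derivative is $j_\alpha/p_\alpha$, and integrate.

To justify this, freeze the $p_\beta$. The equation for $p_\alpha$ is then linear, with coefficients bounded together with all their $\phi$-derivatives, so it preserves the Schwartz class. For non-negative Schwartz data the computation holds with equality, after regularizing the logarithm. We approximate general data in $L^1((1+\phi^2)d\phi)$ and in entropy. The quantities $H_\alpha(t)$ and $I_\alpha$ are lower semicontinuous, and all other terms converge. ∎

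**Corollary 4.2** (H-theorem). *In the symmetric case, for any constant $m_\infty$, the entropy*
$$
\mathcal H(t)=\sigma^2\iint f\log\frac{f}{\rho\,M(\phi-m_\infty)}
$$
*is non-increasing. Every space homogeneous solution of finite entropy converges weakly in $L^1$, as $t\to\infty$, to the Gaussian of variance $\sigma^2$ with the same mean.*

*Proof.* Apply Lemma 4.1 with $m\equiv m_\infty$, starting from any time, and integrate against $\rho$. After symmetrization, the dissipation is $c\varepsilon^{-2}\mathcal D$, where
$$
\mathcal D=\frac12\int F_\varepsilon(\alpha-\beta)G(\phi-\psi)f(\alpha,\phi)f(\beta,\psi)\Big(\frac{j_\alpha}{p_\alpha}(\phi)-\frac{j_\beta}{p_\beta}(\psi)\Big)^2\ge0.
$$
Now take a homogeneous solution and $\chi\in C_c^\infty$. By (4.4), the function $t\mapsto\int Q(p)\chi$ is $O(\mathcal D^{1/2})$, hence square integrable. It is also Lipschitz, being the integral of a $C_b^\infty$ function against $p\otimes p$. So it tends to zero. The entropy bound gives weak compactness in $L^1$ and a bounded second moment. Every limit point is therefore an equilibrium with the conserved mean, and Proposition 3.1 identifies it. ∎

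### 4.2. Proof of the hydrodynamic limit

We use Gebelein's inequality [6]: if $(X,Y)$ is a Gaussian pair with correlation $\varrho$, then $|\mathrm{Cov}(a(X),b(Y))|\le|\varrho|\,(\mathrm{Var}\,a(X)\,\mathrm{Var}\,b(Y))^{1/2}$. We write $\|\cdot\|_s$ for the norm of $L^s(M\,dx)$.

**Lemma 4.3** (Gaussian estimates).

*i) Let $|w|_*^2=\int MUw^2$ and $\bar w=\int MUw/\int MU$. Then*
$$
\mathcal E(w_1,w_2):=\iint G(x-x')M(x)M(x')\big(w_1(x)-w_2(x')\big)^2\ge(1-r)\sum_{i=1}^2|w_i-\bar w_i|_*^2+(\bar w_1-\bar w_2)^2\!\int MU.
$$

*ii) In the non-symmetric case, let $\mathcal Th=G*(Mh)/U$. Then $(\mathcal Th)'=\theta\mathcal Th'$ and $\int MU\,\mathcal Th=\int MUh$. For $s\ge2$ and $i\le2$,*
$$
|\partial_x^i\mathcal Th|\le C\|h\|_s\,U^{-1/s}. \tag{4.5}
$$
*If $\int Mh=0$, then $\|\mathcal Th\|_2\le\theta^{1/4}\|h\|_2$.*

*Proof.* i) The measure $G(x-x')M(x)M(x')$ is a multiple of a Gaussian law with correlation $r$, and both of its marginals are $MU$. Expand the square and apply Gebelein's inequality.

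ii) Here $r=\theta$, and $\mathcal Th(x)$ is the mean of $h$ under the normal law with mean $\theta x$ and variance $\theta$. This gives the first identity. The second follows from the evenness of $G$. Differentiating the normal density and using Hölder's inequality, we get $|\partial^i_x\mathcal Th|\le C(\mathcal T|h|^s)^{1/s}$. Then (4.5) follows from $G\le1$.

Finally, let $Y$ have law $M$, and let $X$ be $Y$ plus an independent standard Gaussian. Then $\mathcal Th(X)=\mathbb E[h(Y)|X]$, and the correlation is $\theta^{1/2}$. So $\mathbb E\,\mathcal Th(X)^2\le\theta\|h\|_2^2$ when $\int Mh=0$. We conclude because $M$ is at most $\theta^{-1/2}$ times the density of $X$. ∎

We can now state the main result.

**Theorem 4.4.** *Let $n\ge1$ and $c>0$. There is an exponent $q\ge2$ depending only on $\theta$, with $q=2$ in the symmetric case, for which the following holds. Let $K,T>0$, and let $f^\varepsilon=\rho p$ be any solution of (2.1) such that*
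$$
\sup_\alpha\big\|p_\alpha(m^{\rm in}_\alpha+\cdot\,,0)/M-1\big\|_q\le K\varepsilon^2. \tag{4.6}
$$
*Then, for small $\varepsilon$ and with constants $C,\mu>0$ independent of $\varepsilon$:*

*i) In the symmetric case,*
$$
\Big(\int_0^T\!\!\int_{\mathbb T^n}\|p_\alpha-M_\alpha\|^2\,d\alpha\,dt\Big)^{1/2}\le C\varepsilon^2,\qquad\sup_{t\le T,\ \alpha}H_\alpha\le C\varepsilon^2|\log\varepsilon|^{3n+4}.
$$
*Moreover, $\sup_{t\ge0}\|f^\varepsilon-\rho M_\alpha\|_{L^1(\mathbb T^n\times\mathbb R)}\to0$ as $\varepsilon\to0$.*

*ii) In the non-symmetric case, for $t\le T$,*
$$
\sup_\alpha\|p_\alpha-M_\alpha\|_{L^1}+\int_{\mathbb T^n}\|p_\alpha-M_\alpha\|\,d\alpha\le C\varepsilon^2.
$$
*Moreover, $p_\alpha(t)$ is within $C(\varepsilon^3+\varepsilon^2e^{-\mu t/\varepsilon^2})$ in $L^1$ of a Gaussian with mean $m_\alpha+O(\varepsilon^2)$ and variance $\sigma^2(1+2D\varepsilon^2|\nabla m_\alpha|^2)$.*

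*iii) In both cases, if $m^{\rm in}$ is not constant, then*
$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\int_0^T\!\!\int_{\mathbb T^n}\|p_\alpha-M_\alpha\|_{L^1}\,d\alpha\,dt>0.
$$

The norm $\|\cdot\|$ controls the first moment, so the mean opinion converges to $m$ at rate $\varepsilon^2$ in both cases.

**Proof of Theorem 4.4.** Throughout, $\varepsilon$ is small. The notation $\lesssim$ hides constants independent of $\varepsilon$, of $\alpha$, and of the time $T_*\le T$ introduced below. In each case we choose a radius $R$ of order $|\log\varepsilon|^{1/2}$, so that $R^C$ and $e^{CR}$ are $\varepsilon^{-o(1)}$. We let $\chi_R(x)\in[0,1]$ be a smooth cut-off with bounded derivatives, equal to $1$ for $|x|\le R-1$ and to $0$ for $|x|\ge R$. Auxiliary notation is local to each case.

### Symmetric case

Here $c=(1+2\sigma^2)^{-1}$ and $\int MU=c^{1/2}$. Fix $a$ with $\max(1,2r)<a<1+r$. Then choose $\varsigma\in(0,\frac12)$ and $\delta\in(0,\varsigma/4)$ so small that
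$$
2+2\varsigma<\min\Big(\frac{2-4\delta}r,\ \frac{(2-4\delta)a}r-2\Big). \tag{4.7}
$$
Set $\eta=\varepsilon^\delta$ and $\lambda=\varepsilon^{2-4\delta}$, and define $R$ by $U(R)=\lambda$.

For fixed $\varepsilon$ the moments are bounded, so $\mathcal X(t)=\sup_\alpha\int_0^t\|g_\alpha\|^2$ is continuous. Let $T_*\le T$ be the largest time such that $\mathcal X(T_*)\le\varepsilon^{4-\delta}$. We work on $[0,T_*]$ and improve this bound.

**Step 1: the coefficients.** Split $p_\beta=M_\alpha+(M_\beta-M_\alpha)+g_\beta$ in Lemma 4.1. Since $\langle d\rangle=O(\varepsilon^2)$ and $H_\alpha(0)\lesssim\varepsilon^4$, we get
$$
\varepsilon^2H_\alpha(t)+c\int_0^t\big(I_\alpha-\langle(j_\alpha|j_\beta)\rangle\big)\le C\varepsilon^6+C\int_0^t\|g_\alpha\|\big(\varepsilon^2+\varepsilon\langle\|g_\beta\|\rangle\big). \tag{4.8}
$$
By (4.3), it follows that $H_\alpha\lesssim\varepsilon^{2-\delta}$ and $\int_0^{T_*}I_\alpha\lesssim\varepsilon^{4-\delta}$. We have $s\log s-s+1\gtrsim\eta^2(1+s)$ when $|s-1|>\eta$, so
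$$
\int_{\{|p_\alpha-M_\alpha|>\eta M_\alpha\}}(p_\alpha+M_\alpha)\lesssim\eta^{-2}\varepsilon^{2-\delta}=\eta\lambda. \tag{4.9}
$$
Hence $|g_\beta|$ is at most $\eta M_\beta$ plus a function of mass $O(\eta\lambda)$. Using $|G'|*M\lesssim(1+|x|)U$ and $|d|\lesssim\varepsilon$, we obtain
$$
|u-\bar\rho U|+|u'-\bar\rho U'|\lesssim\eta RU\quad(|x|\le R),\qquad u+|u'|\lesssim R\lambda\quad(|x|\ge R). \tag{4.10}
$$

**Step 2: the tails.** We claim that
$$
\int_{|x|\ge R-1}(1+|x|)(p_\alpha+M_\alpha)\lesssim\varepsilon^2. \tag{4.11}
$$
For $M_\alpha$ this follows from (4.7). For $p_\alpha$, consider the process $X_t=\Phi_t-m_\alpha(t)$, whose generator is
$$
\mathcal L=\varepsilon^{-2}(\theta u\,\partial_x^2+u'\partial_x)-\partial_tm\,\partial_x.
$$
Let $V=e^{ax^2/2\sigma^2}$. For $|x|\le R$, (4.10) and $\varepsilon^2\le\eta U$ give
$$
\mathcal LV=\varepsilon^{-2}\bar\rho\,UV\Big[ca-\frac{ca}{\sigma^2}(1+r-a)x^2+O(\eta R^3)\Big]\le C\varepsilon^{-2}.
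$$
Let $\pi$ be the probability that $|X_t|\ge R-1$ for some $t\le T_*$, and let $\Psi=\min(1,V/V(R-1))$. Optional stopping gives
$$
\pi\le\int\Psi p_\alpha(0)+\frac{C\varepsilon^{-2}}{V(R-1)}.
$$
By (4.6), $\int\Psi p_\alpha(0)\lesssim\int\Psi M+\varepsilon^4$. Since $a>1$, we have $\int\Psi M\lesssim RM(R-1)$. Therefore (4.7) yields $\pi\lesssim\varepsilon^{2+2\varsigma}$.

Now take a smooth function $\psi\ge0$ with bounded first and second derivatives, equal to $0$ for $|x|\le R$ and to $|x|-R-1$ for $|x|\ge R+2$. By (4.10), $|\mathcal L\psi|\lesssim R\varepsilon^{-4\delta}\mathbf 1_{|x|\ge R}$. Consequently
$$
\mathbb E\psi(X_t)\lesssim\mathbb E\psi(X_0)+R\varepsilon^{-4\delta}\pi\lesssim\varepsilon^2.
$$
Together with $R\pi\lesssim\varepsilon^2$, this proves (4.11).

**Step 3: coercivity.** Set
$$
S_\alpha=I_\alpha^{1/2}+\varepsilon^2,\qquad e_\alpha=\sqrt\eta\,S_\alpha+\varepsilon^2.
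$$
We omit the index $\alpha$ when possible. By (4.9) and (4.10), $\int_{|x|<R}p/u\lesssim\int M/U+\eta\lesssim1$. Hence $\int_{|x|<R}|j|\lesssim I^{1/2}$.

Next, $(p/M)'=j/(\sigma^2M)$ and $\int_{|s|}^\infty(1+x)M\,dx\lesssim M(s)$. Let $k$ be the value of $p/M$ at $x=0$. Fubini's theorem gives
$$
\int_{|x|<R}(1+|x|)\,|p-kM|\lesssim I^{1/2}.
$$
Since $p$ and $M$ both have mass one, (4.11) implies $|k-1|\lesssim S$. Therefore
$$
\|g_\alpha\|\lesssim S_\alpha. \tag{4.12}
$$

Define $w=(j/M)\,\chi_R\,\mathbf 1_{\{p\le(1+\eta)M\}}$, as a function of $x$. By (4.10), $\bar\rho\,|w|_*^2\le(1+\sqrt\eta)I$. Also $\int M|w|\lesssim|w|_*$.

The difference $j-Mw$ has two parts. The first is $j\chi_R\mathbf 1_{\{p>(1+\eta)M\}}$. Its $L^1$ norm is $O((\eta I)^{1/2})$, by Cauchy–Schwarz, (4.9) and $u\gtrsim\lambda$. The second is $j(1-\chi_R)$. Its norm in the dual of $C_b^1$ is $O(\varepsilon^2)$, by (4.11). Thus
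$$
\|j_\alpha-Mw_\alpha\|_{(C_b^1)'}\lesssim e_\alpha. \tag{4.13}
$$
Shifting $G$ by $d$ changes it by $O(\varepsilon)$, so
$$
(j_\alpha|j_\beta)=\tfrac12\big(|w_\alpha|_*^2+|w_\beta|_*^2-\mathcal E(w_\alpha,w_\beta)\big)+O(e_\alpha S_\beta+S_\alpha e_\beta).
$$
Introduce the following sum of two non-negative terms:
$$
E_\alpha=\big[(1+\sqrt\eta)I_\alpha-\bar\rho\,|w_\alpha|_*^2\big]+\tfrac12\langle\mathcal E(w_\alpha,w_\beta)\rangle.
$$
Then
$$
I_\alpha-\langle(j_\alpha|j_\beta)\rangle=E_\alpha+\tfrac12\big\langle|w_\alpha|_*^2-|w_\beta|_*^2\big\rangle+O\big(e_\alpha S_\alpha+\langle e_\alpha S_\beta+S_\alpha e_\beta\rangle\big). \tag{4.14}
$$

We have $y=j(1)$, and we put $z=c^{-1/2}j(U)$. Lemma 4.3 i) gives $|w-\bar w|_*\lesssim\sqrt E$. With (4.13), we get $|z-\bar w|\lesssim e$ and $|y-\bar w|\lesssim\sqrt E+e$. As $I\lesssim E+\bar w^2$, it follows that
$$
|y-z|\lesssim\sqrt E+e,\qquad S\lesssim|y|+\sqrt E+e. \tag{4.15}
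$$
The same lemma gives $\langle(\bar w_\alpha-\bar w_\beta)^2\rangle\lesssim E_\alpha$. Choose $r_0>0$ such that $F$ is bounded below by a positive constant on the ball of radius $2r_0$. Comparing $\bar w_\alpha$ and $\bar w_{\alpha'}$ with $\bar w_\beta$, and averaging over $|\beta-\alpha|\le r_0\varepsilon$, we obtain
$$
|z_\alpha-z_{\alpha'}|\lesssim(\sqrt E+e)_\alpha+(\sqrt E+e)_{\alpha'}\qquad\text{for }|\alpha-\alpha'|\le r_0\varepsilon. \tag{4.16}
$$

**Step 4: localized entropy estimate.** Let $\ell=|\log\varepsilon|$ and $L=\ell^3$. Let $\omega$ be the probability density on $\mathbb T^n$ proportional to $e^{-\mathrm{dist}(\alpha,0)/L\varepsilon}$. For a constant $\Lambda\ge1$ to be fixed, define
$$
N(v)^2=\sup_{\alpha_0}\int_0^{T_*}\!\!\int e^{-2\Lambda t}\,\omega(\alpha-\alpha_0)\,|v|^2\,d\alpha\,dt,\qquad Y=N(S),\qquad\varrho=N(\sqrt E+e).
$$
These quantities are finite by Step 1. The norm $N$ is invariant under space translations. Delaying a function by a time $s$, after extending it by zero, multiplies its norm by at most $e^{-\Lambda s}$.

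On $[0,T_*]$ the weight $e^{-2\Lambda t}$ is an average of indicator functions of intervals $[0,t']$. It may therefore be inserted in the time integrals of (4.8), once the term $H_\alpha(t)\ge0$ is dropped. We then integrate against $\rho_\alpha\omega(\alpha-\alpha_0)$ and use (4.14).

In the second term on the right of (4.14), exchange $\alpha$ and $\beta$. The values of the weight at these two points have ratio $1+O(1/L)$, so this term contributes $O(Y^2/L)$. Using also (4.12), we find
$$
\varrho^2\lesssim\varepsilon^4+\varepsilon^2Y+(\sqrt\eta+L^{-1})Y^2. \tag{4.17}
$$

**Step 5: the mean opinion.** Let $\Gamma(a,b)=\iint G'(\phi-\psi)a(\phi)b(\psi)$, which is antisymmetric. Then
$$
\varepsilon^2\partial_t(m+y)_\alpha=\langle\Gamma(p_\alpha,p_\beta)\rangle.
$$
A Gaussian computation gives $\Gamma(M_\alpha,M_\beta)=c^{3/2}d\,e^{-cd^2/2}$. By (4.1) and (2.2), $\langle\Gamma(M_\alpha,M_\beta)\rangle=\varepsilon^2\partial_tm+O(\varepsilon^4)$.

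Since $xU-\sigma^2U'=-U'/c$, we also have $\Gamma(g_\alpha,M_\beta)=-c^{3/2}z_\alpha+O(\varepsilon\|g_\alpha\|)$. Therefore
$$
\rho_\alpha\rho_\beta\big[\Gamma(p_\alpha,p_\beta)-\Gamma(M_\alpha,M_\beta)\big]=c^{3/2}(\rho_\beta^2z_\beta-\rho_\alpha^2z_\alpha)+A_1+A_2,
$$
where the $A_i(\alpha,\beta)$ are antisymmetric and
$$
|A_1|\lesssim\varepsilon(\|g_\alpha\|+\|g_\beta\|),\qquad|A_2|\lesssim\|g_\alpha\|\,\|g_\beta\|.
$$
By antisymmetry, $\varepsilon^{-2}\int F_\varepsilon(\alpha-\beta)A_i\,d\beta=\nabla\cdot\mathbf v_i$ in the sense of distributions, with
$$
\mathbf v_i(\alpha)=\frac1{2\varepsilon}\int\!\!\int_0^1\xi F(\xi)\,A_i\big(\alpha-s\varepsilon\xi,\alpha+(1-s)\varepsilon\xi\big)\,ds\,d\xi.
$$
Thus $N(\mathbf v_1)\lesssim Y$ and $\sup_\alpha\|\mathbf v_2\|_{L^1_t}\lesssim\varepsilon^{3-\delta}$.

Taylor's formula gives $\varepsilon^{-2}(F_\varepsilon*v-v)=\sum_{i,k}\partial_i\partial_k\mathcal A_{ik}v$, where
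$$
\mathcal A_{ik}v=\int\!\!\int_0^1(1-s)\,\xi_i\xi_kF(\xi)\,v(\cdot+s\varepsilon\xi)\,ds\,d\xi,\qquad\mathcal A_{ik}1=D\delta_{ik}.
$$
Let $J$ be a smooth mollifier at scale $\varepsilon$, and let $Z=J*(\rho y)$. We obtain $Z(0)=O(\varepsilon^2)$ and
$$
\partial_tZ-C_s\Delta(\rho Z)=\sum_{i,k}\partial_i\partial_k\Xi_{ik}+\nabla\cdot J*(\mathbf v_1+\mathbf v_2)+O(\varepsilon^2), \tag{4.18}
$$
where
$$
\Xi_{ik}=c^{3/2}J*\big(\mathcal A_{ik}(\rho^2z)-D\delta_{ik}\rho^2y\big)+C_s\delta_{ik}\big(J*(\rho^2y)-\rho\,J*(\rho y)\big).
$$
By (4.15) and a bounded number of applications of (4.16), the increments of $y$ and $z$ over distances $O(\varepsilon)$ have $N$-norm $O(\varrho)$. Also $\varepsilon N(|y|+|z|)\lesssim\varepsilon Y\le\varrho$. Hence
$$
N(\Xi)+\varepsilon^2N(\nabla^2\Xi)+N(Z-\rho y)\lesssim\varrho.
$$

Let $\Pi_t(\alpha,\beta)$ be the fundamental solution of $\partial_t-C_s\Delta(\rho\,\cdot)$. This operator is uniformly parabolic with smooth coefficients, so the classical Gaussian bounds [5, Ch. 9] hold for $t\le T$ and $i\le2$:
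$$
|\nabla_\beta^i\Pi_t|\lesssim t^{-(n+i)/2}\exp\big(-\mathrm{dist}(\alpha,\beta)^2/Ct\big).
$$
We apply Duhamel's formula to (4.18) and estimate each term by Minkowski's inequality.

- For $\Xi$, we put both derivatives on $\Pi$ when the time lag exceeds $\varepsilon^2$, and on $\Xi$ otherwise. The contribution is $O(\ell\varrho)$.
- The contribution of $\mathbf v_1$ is at most $CY\int_0^\infty s^{-1/2}e^{-\Lambda s}ds\le C'\Lambda^{-1/2}Y$, with $C'$ independent of $\Lambda$.
- The kernel acting on $\mathbf v_2$ is $O\big((t+\varepsilon^2+\mathrm{dist}(\alpha,\beta)^2)^{-(n+1)/2}\big)$. Its $L^2_t$ norm is $O\big((\varepsilon+\mathrm{dist}(\alpha,\beta))^{-n}\big)$, whose integral in $\beta$ is $O(\ell)$. By Young's inequality in time, the contribution is $O(\ell\varepsilon^{3-\delta})$.

The remaining terms are $O(\varepsilon^2)$. By (4.15), $Y\lesssim N(y)+\varrho$, with a constant independent of $\Lambda$. Fixing $\Lambda$ large, we conclude that
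$$
Y\lesssim\ell\varrho+\varepsilon^2. \tag{4.19}
$$

**Step 6: conclusion.** Since $\ell^2(\sqrt\eta+L^{-1})\to0$, estimates (4.17) and (4.19) give $Y\lesssim\ell^2\varepsilon^2$. For every $\alpha$, (4.12), (4.8) and (4.3) give
$$
\int_0^{T_*}\|g_\alpha\|^2\lesssim\varepsilon^4+\int_0^{T_*}\|g_\alpha\|\big(\varepsilon^2+\langle\|g_\beta\|\rangle\big).
$$
By Young's inequality and $F_\varepsilon\lesssim L^n\omega$, it follows that
$$
\mathcal X(T_*)\lesssim\varepsilon^4+L^nY^2\lesssim\ell^{3n+4}\varepsilon^4=o(\varepsilon^{4-\delta}).
$$
Hence $T_*=T$, and (4.8) gives the stated bound on $H_\alpha$.

To remove the logarithm from the integrated estimate, repeat Steps 4 and 5 with $\omega\equiv1$. The contribution of $\Xi$ is now $O(\varrho)$. Indeed, this is dual to the estimate $\|\nabla^2v\|_{L^2_{t,\alpha}}\lesssim\|h\|_{L^2_{t,\alpha}}$ for the problem
$$
-\partial_tv-C_s\rho\Delta v=h,\qquad v(T)=0,
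$$
which follows on multiplying by $\Delta v$. So (4.19) holds without $\ell$, and $Y\lesssim\varepsilon^2$. By (4.12), this is the first estimate of i).

Finally, let $m_\infty=\int\rho\,m^{\rm in}$. Then
$$
\mathcal H=\int\rho\,\big[H_\alpha+y\,(m-m_\infty)+\tfrac12(m-m_\infty)^2\big]\,d\alpha,\qquad y^2\le2H_\alpha.
$$
By Corollary 4.2, for every $T$,
$$
\limsup_{\varepsilon\to0}\ \sup_{t\ge T}\mathcal H(t)\le\tfrac12\int\rho\,(m(T)-m_\infty)^2.
$$
The right side decreases to zero as $T\to\infty$, by (2.2) and Poincaré's inequality. By Pinsker's inequality, both $f^\varepsilon$ and $\rho M_\alpha$ are then close to $\rho M(\phi-m_\infty)$ for all $t\ge T$. Together with the bound on $H_\alpha$ for $t\le T$, this completes the proof of i).

### Non-symmetric case

Here $c=(1+\sigma^2)^{-1}$ and $U'=-cxU$. Fix $a\in(\theta,1)$ and set $A=16/(a-\theta)$. Let $q\ge4$ be an even integer with $q\ge8\theta A$ and $aq<q-1$. Define $R$ by $e^{-R^2/2\sigma^2}=\varepsilon^A$. For $|x|\le R$ we then have
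$$
U\gtrsim\varepsilon^{\theta A},\qquad U^{-1/q}\lesssim\varepsilon^{-1/8}.
$$
We use the fast time $\tau=t/\varepsilon^2$, and we write
$$
W=\frac u{\bar\rho\,U(x)},\qquad b=\frac{W'}W=\frac{u'}u+cx,\qquad\hat b=\chi_Rb-\varepsilon^2\partial_tm.
$$
Let $T_*\le T$ be the largest time up to which $|b|\le\varepsilon^{7/4}$ for all $\alpha$ and all $|x|\le R$. The function $b$ is continuous. By (4.6) and the estimate (4.23) below, the inequality is strict at $t=0$.

**Step 1: removing the tails.** In the variable $x$, let $\hat p_\alpha=M(1+h_\alpha)$ be the law of the solution of
$$
dX=(-cX+\hat b)\,d\tau+\sqrt{2\theta}\,dB_\tau,
$$
with the same initial value and noise as $\Phi-m_\alpha$. Then $\int Mh=0$ and
$$
M\partial_\tau h=\big(M(\theta h'-\mathcal J)\big)',\qquad\mathcal J=(1+h)\hat b. \tag{4.20}
$$
This is a linear Ornstein–Uhlenbeck equation with a drift perturbation that is smooth in $x$ and satisfies $|\hat b|\lesssim\varepsilon^{7/4}$. The usual energy estimates apply to it.

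The two processes coincide until $|X|$ reaches $R-1$. For $|x|\le R$, the generator applied to $V=e^{ax^2/2\sigma^2}$ equals
$$
ca\,V\big[1-(1-a)x^2/\sigma^2+o(1)\big]\le C.
$$
Moreover $\int Vp_\alpha(0)\lesssim1$, by (4.6) and $aq<q-1$. Optional stopping gives
$$
\|p_\alpha-\hat p_\alpha\|_{L^1}\lesssim\varepsilon^{-2}/V(R-1)\lesssim\varepsilon^{\theta A+13}. \tag{4.21}
$$
Consequently, for $|x|\le R$,
$$
W=\mathcal P\big[e^{cdx-cd^2/2}\big(1+\mathcal Th_\beta(x-d)\big)\big]+O(\varepsilon^5), \tag{4.22}
$$
and this expansion may be differentiated once in $x$. By (4.1) and (4.5), for $2\le s\le q$ and $|x|\le R$,
$$
|W-1|+|W'|\lesssim(1+|x|)^C\Big(\varepsilon^2+U^{-1/s}\sup_\beta\|h_\beta\|_s\Big). \tag{4.23}
$$

Testing (4.20) with $h^{s-1}$, for $s=2$ and $s=q$, gives for some $c_1>0$
$$
\frac d{d\tau}\|h\|_s^s+c_1\|(h^{s/2})'\|_2^2\lesssim\|h\|_s^{s-2}\|\hat b\|_s^2+\varepsilon^{7/2}\|h\|_s^s.
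$$
The Gaussian Poincaré inequality reads $\|h\|_s^s\le\sigma^2\|(h^{s/2})'\|_2^2+(\int Mh^{s/2})^2$. The last term vanishes for $s=2$. For $s=q$ it is at most $\frac12\|h\|_q^q+C\|h\|_2^q$, by interpolation. Using the two cases in turn, we get
$$
\sup_{t\le T_*}\|h_\alpha\|_q\lesssim\varepsilon^2+\sup_{t\le T_*}\|\hat b_\alpha\|_q. \tag{4.24}
$$
In particular $\|h\|_q\lesssim\varepsilon^{7/4}$, and so $|W-1|+|W'|\le\varepsilon^{3/2}$ for $|x|\le R$.

**Step 2: expansion of the flux.** Let $v=D|\nabla m|^2/\sigma^2$, and decompose
$$
h=\frac{yx}{\sigma^2}+\varepsilon^2v\,(x^2-\sigma^2)+k,\qquad\int Mk=\int Mxk=0.
$$
At each time, put
$$
\mathcal Y=\sup_\alpha|y_\alpha|,\qquad\mathcal K=\sup_\alpha\|k_\alpha\|_2,\qquad\Theta=\varepsilon^4+\varepsilon^2\mathcal Y+\varepsilon\mathcal K.
$$
By Step 1, $\mathcal Y+\|k\|_q\lesssim\varepsilon^{7/4}$. We claim that
$$
\theta h'-\mathcal J=c(y-\mathcal Py)+\theta(k'-\mathcal P\mathcal Tk')+\lambda x+\mathcal R,\qquad|\lambda|\lesssim\varepsilon\mathcal Y,\qquad\|\mathcal R\|_2\lesssim\Theta, \tag{4.25}
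$$
where $\lambda$ does not depend on $x$.

Write $\mathcal O(s)$ for a function bounded by $Cs(1+|x|)^CU^{-1/2}$. Such a function has $L^2(M)$ norm $O(s)$. For $|x|\le R$, (4.22), (4.1) and (4.5) give the following expansion, which may be differentiated once:
$$
\begin{aligned}
W-1={}&cx\,\mathcal Pd+(c^2x^2-c)\big(\tfrac12\mathcal Pd^2+\mathcal P(d\,y_\beta)\big)+\varepsilon^2v\,(\theta^2x^2+\theta-\sigma^2)\\
&+cx\,\mathcal Py+\mathcal P\mathcal Tk+\mathcal O(\Theta).
\end{aligned}
$$
By (2.3), $c\,\mathcal Pd=\varepsilon^2\partial_tm+O(\varepsilon^4)$. By the choice of $v$, $c^2\mathcal Pd^2+2\theta^2\varepsilon^2v=2\theta\varepsilon^2v+O(\varepsilon^4)$. Hence
$$
W'-\varepsilon^2\partial_tm=c\,\mathcal Py+(\mathcal P\mathcal Tk)'+\big(2\theta\varepsilon^2v+2c^2\mathcal P(d\,y_\beta)\big)x+\mathcal O(\Theta).
$$
The terms $\mathcal P\mathcal Tk$ and $(\mathcal P\mathcal Tk)'$, and the remainders coming from $k$, are $\mathcal O(\mathcal K)$. They are also at most $\varepsilon^{3/2}$ for $|x|\le R$, by (4.5) with $s=q$. The other terms of $W-1-cx\mathcal Py$ and of $W'-c\mathcal Py$ are $O(\varepsilon^2(1+|x|)^C)$. Therefore
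$$
b-W'=-\frac{W'(W-1)}W=-c^2(\mathcal Py)^2x+\mathcal O(\Theta).
$$
Likewise, $(h-k)\hat b=c\sigma^{-2}y\,(\mathcal Py)\,x+\mathcal O(\Theta)$ for $|x|\le R-1$, while $\|k\hat b\|_2\lesssim\varepsilon^{7/4}\mathcal K$.

In the region $|x|\ge R-1$, the functions $(1+h-k)\hat b$ and $(\mathcal P\mathcal Tk)'$ and the polynomial terms above are all $\mathcal O(1)$. Their $L^2(M)$ norm on that region is at most $\varepsilon^{(1-\theta)A/2-o(1)}\lesssim\varepsilon^4$. Since $\theta h'=cy+2\theta\varepsilon^2vx+\theta k'$, the claim (4.25) follows.

**Step 3: the non-equilibrium part.** Test (4.20) with $k$. As $\int Mk'=\sigma^{-2}\int Mxk=0$, the term $c(y-\mathcal Py)$ drops out. Lemma 4.3 ii) and Poincaré's inequality give
$$
\frac d{d\tau}\|k_\alpha\|_2^2\le-\theta(2-\theta^{1/4})\|k'_\alpha\|_2^2+\theta^{5/4}\,\mathcal P\|k'_\beta\|_2^2+C(\varepsilon\mathcal Y+\Theta)\|k_\alpha'\|_2.
$$
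Since $\theta<1$, Young's and Poincaré's inequalities provide $\mu>0$ such that
$$
\frac d{d\tau}\|k_\alpha\|_2^2+4\mu\|k_\alpha\|_2^2+(\theta^{5/4}+\mu)\|k_\alpha'\|_2^2\le\theta^{5/4}\,\mathcal P\|k_\beta'\|_2^2+C(\varepsilon\mathcal Y+\Theta)^2.
$$
Multiply by $e^{4\mu\tau}$, integrate in time, and take the supremum over $\alpha$. As $\mathcal P$ is an average, this bounds first $\sup_\alpha\int_0^\tau e^{4\mu s}\|k'_\alpha\|_2^2\,ds$, and then $e^{4\mu\tau}\mathcal K^2$, by
$$
C\varepsilon^4+C\int_0^\tau e^{4\mu s}\big(\varepsilon^8+\varepsilon^2\mathcal Y^2+\varepsilon^2\mathcal K^2\big)\,ds.
$$
Let $\bar{\mathcal Y}(t)=\sup_{s\le t}\mathcal Y(s)$. Gronwall's lemma gives, in the time $t$,
$$
\mathcal K(t)\lesssim\varepsilon^2e^{-\mu t/\varepsilon^2}+\varepsilon^4+\varepsilon\bar{\mathcal Y}(t). \tag{4.26}
$$

**Step 4: the mean opinion.** Let $\chi$ be the odd primitive of $U/\int MU$. This is the linearized collision invariant of [3]. Put $\tilde y=\int Mh\chi$, so that $\tilde y=y+O(\mathcal K)$.

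Test (4.20) with $\chi$ and use (4.25). The term $\lambda x$ disappears by parity, and $\int M\chi'\,\mathcal Tk'=\int M\chi'k'$ by Lemma 4.3 ii). The last integral is $O(\mathcal K)$, after an integration by parts. Hence
$$
\partial_\tau\tilde y=c(\mathcal P-1)(\tilde y+\xi)+O(\Theta),\qquad\sup_\alpha|\xi_\alpha|\lesssim\mathcal K.
$$
The semigroup $e^{s(\mathcal P-1)}$ contracts the supremum norm. In the same norm,
$$
\|(\mathcal P-1)e^{s(\mathcal P-1)}\|\le\sum_{i\ge0}e^{-s}\frac{s^i}{i!}\Big|\frac is-1\Big|\le s^{-1/2}.
$$
Duhamel's formula, written in the time $t$, therefore yields
$$
\mathcal Y(t)\lesssim\varepsilon^2+\mathcal K(t)+\frac1\varepsilon\int_0^t\frac{\mathcal K(s)}{\sqrt{t-s}}\,ds+\frac1{\varepsilon^2}\int_0^t\Theta\,ds.
$$
Insert (4.26), use $\int_0^t(t-s)^{-1/2}e^{-\mu s/\varepsilon^2}ds\lesssim\varepsilon$, and absorb the term $\varepsilon\bar{\mathcal Y}$. This gives
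$$
\bar{\mathcal Y}(t)\lesssim\varepsilon^2+\int_0^t\frac{\bar{\mathcal Y}(s)}{\sqrt{t-s}}\,ds.
$$
Iterating once and applying Gronwall's lemma, we conclude that
$$
\mathcal Y\lesssim\varepsilon^2,\qquad\mathcal K\lesssim\varepsilon^3+\varepsilon^2e^{-\mu t/\varepsilon^2}. \tag{4.27}
$$

**Step 5: conclusion.** By (4.27), $\|h\|_2\lesssim\varepsilon^2$. Choose $s$ with $\max(2,\theta q)<s<q$. Then $(1+|x|)^CU^{-1/s}\in L^q(M)$, so (4.23) and (4.24) give
$$
\sup\|h\|_q\lesssim\varepsilon^2+\sup\|h\|_s,
$$
the suprema being over $\alpha$ and $t\le T_*$. Interpolating $L^s$ between $L^2$ and $L^q$, we get $\|h\|_q\lesssim\varepsilon^2$. By (4.23) again, $|b|\lesssim R^C\varepsilon^{15/8}=o(\varepsilon^{7/4})$ for $|x|\le R$. Hence $T_*=T$.

The derivatives of the Gaussian $M$ with respect to its mean and its variance are $Mx/\sigma^2$ and $M(x^2-\sigma^2)/2\sigma^4$. So (4.21) and (4.27) give both unweighted $L^1$ statements of ii).

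It remains to include the weight $|\phi|$. We use a covering argument in the spirit of [9]. Divide $\mathbb T^n\times\mathbb R$ into cells $\mathsf Q\times[i,i+1)$, where the cubes $\mathsf Q$ have side a small multiple of $\varepsilon$. On each cell, $u\gtrsim|\mathsf Q|^{-1}\iint_{\rm cell}f$. Summing over the cells gives
$$
\iint\frac f{u\,(1+\phi^2)}\lesssim1.
$$
Let $\mathcal M=\iint(1+\phi^2)f$. By (3.2),
$$
(u'/u)^2\le2\log\frac{\bar\rho}u\le\frac{2\bar\rho}{u(1+\phi^2)}+2\log(1+\phi^2).
$$
Hence $\iint f(u'/u)^2\lesssim1+\log\mathcal M$. Itô's formula gives $d\mathcal M/d\tau\lesssim\mathcal M^{3/4}$, so $\mathcal M\lesssim\varepsilon^{-8}$ on $[0,T]$. By Cauchy–Schwarz and (4.21),
$$
\int\|p_\alpha-\hat p_\alpha\|\,d\alpha\lesssim(\varepsilon^{-8}\varepsilon^{13})^{1/2}\le\varepsilon^2.
$$
As $\|\hat p_\alpha-M_\alpha\|\lesssim\|h_\alpha\|_2$, this completes the proof of ii).

### Optimality

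In the non-symmetric case, the even part of $p_\alpha-M_\alpha$ in $x$ is $\varepsilon^2v\,(x^2-\sigma^2)M$, up to an error $O(\varepsilon^3+\varepsilon^2e^{-\mu t/\varepsilon^2})$ in $L^1$. If $m^{\rm in}$ is not constant, then $v\not\equiv0$ and iii) follows.

In the symmetric case, suppose that the integral in iii) is $o(\varepsilon^2)$ along a sequence. Divide (4.4) by $\varepsilon^2$. Tested against a smooth compactly supported function, the collision operator is a bilinear form in $(p_\alpha,p_\beta)$ that is bounded on $L^1\times L^1$. We may therefore replace $p_\alpha,p_\beta$ by $M_\alpha,M_\beta$ in the limit. Using (4.1), we obtain
$$
\partial_tm=cD\big(U(x)\,\rho^{-1}\nabla\cdot(\rho^2\nabla m)-2U'(x)\,\rho\,|\nabla m|^2\big)\qquad\text{for all }x.
$$
The functions $1$, $U$ and $U'$ are linearly independent, so $\nabla m\equiv0$. This is a contradiction. ∎

## 5. Conclusions

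We have proved that the diffusion equations proposed in [3] are the limits of the kinetic opinion model, for both interaction rates and for all subcritical noise levels, and we have determined the exact order of the error. The Landau form of the collision operator shows that there are no equilibria besides Gaussians, and it supplies a kinetic entropy for the symmetric rate.

The limit theorem assumes a periodic domain, a positive density, a compactly supported spatial kernel, and initial data within $O(\varepsilon^2)$ of a local equilibrium. Data made of several distant opinion clusters are not covered. The numerical observations of [1] suggest that such clusters introduce further long time scales. Non-Gaussian rates $G$ also remain to be treated, since identity (3.1) relies on $G'=-\phi G$.
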